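\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\seg}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

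\begin{document}

\title[Arthur packets containing a tempered representation]{The number of Arthur packets containing an arbitrary tempered representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irreducible tempered representation of a quasi-split symplectic, orthogonal or unitary $p$-adic group, we list the local Arthur packets that contain it and give a closed formula for their number. This solves a problem of Hazeltine, Kumar and Tung, who treated the integer case for symplectic and orthogonal groups. The proof works directly with the endoscopic character identities and uses no explicit construction of the packets.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a $p$-adic field and $G$ is a quasi-split symplectic, odd special orthogonal, even orthogonal or unitary group over $F$.

The work of Arthur and Mok (\cite{Art13,Mok15}; see also \cite{AGIKMS24}) attaches a packet $\Pi_\psi$ of irreducible unitary representations of $G$ to each local Arthur parameter $\psi$. These packets overlap, so an irreducible representation $\pi$ comes with a whole set of parameters
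\[
\Psi(\pi)=\{\psi \mid \pi\in\Pi_\psi\}.
\]
When $\pi$ is tempered, exactly one member of $\Psi(\pi)$ is tempered, but there can be many others. Hazeltine, Kumar and Tung raised the following problem.

\begin{prob}[{\cite[Problem 1.1]{HKT26a}}]\label{prob main}
Compute $|\Psi(\pi)|$ for every irreducible tempered representation $\pi$.
\end{prob}

Several results are known for symplectic and orthogonal groups. Let $\phi$ be the $L$-parameter of $\pi$. M{\oe}glin showed that every $\psi\in\Psi(\pi)$ restricts to $\phi$ on the diagonal $\SL_2(\BC)$, and that this condition is sufficient if $\pi$ is supercuspidal (\cite{Moe06,Moe09a,Moe09b}). Her result supplies the examples in \cite[\S7]{GGP20} concerning the non-tempered Gan--Gross--Prasad conjecture. There are algorithms which generate $\Psi(\pi)$ by applying operators to extended multi-segments (\cite{Ato23,HLL22,HLL26}). For $\Sp_{2n}$ and $\SO_{2n+1}$, they were used in \cite[Theorem 8.27]{HLL22} to list the tempered members of a given packet.

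The work closest to ours is \cite{HKT26a}, which is applied to theta lifts in \cite{HKT26b}. By analyzing these operators, it solves Problem \ref{prob main} in the \emph{integer case}, where every good parity summand $\rho\otimes S_a$ of $\phi$ has $a$ odd. The half-integer case is left open there, and the analogue for unitary groups is stated as an expectation. We settle both.

\begin{thm}[Theorems \ref{thm criterion} and \ref{thm count}]\label{thm intro}
Let $\pi$ be any irreducible tempered representation of $G$.
\begin{enumerate}
\item The set $\Psi(\pi)$ is cut out by three elementary conditions, which compare the summands of $\psi$ with the enhanced $L$-parameter of $\pi$.
\item The number $|\Psi(\pi)|$ is given by the closed formula \eqref{eq closed}, or equivalently by the three-term recursion \eqref{eq recursion}.
\end{enumerate}
\end{thm}

For instance, a discrete series representation lies in exactly $2^a3^b$ packets, with $a$ and $b$ explicit. We also obtain sharp bounds in general and identify the tempered representations which lie in only one packet (Corollary \ref{cor bounds}).

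Our method differs from that of \cite{HKT26a}. We use neither M{\oe}glin's construction nor the theory of intersections, and we do not need packets to be multiplicity-free. This is why unitary groups require no additional work. From the enhanced $L$-parameter of $\pi$ we read off a set of \emph{walls} (Definition \ref{def wall}). The main condition in Theorem \ref{thm intro}(1) is that no summand of $\psi$ crosses a wall. It is necessary because each wall produces a large Jacquet module of $\pi$. For sufficiency, we expand the stable character of $\Pi_\psi$ into standard modules modulo $2$. After a reduction, we show that $\pi$ occurs in no non-tempered term of this expansion, so that its coefficient is odd. The obstruction to occurring in such a term is an invariant with values in the infinite dihedral group, which we localize by means of the tempered local intertwining relation.

\begin{rmk}
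Apart from general facts on parabolic induction, the proofs use only the statements recalled in \S\ref{sec background}. They therefore apply to any non-quasi-split pure inner form for which those statements hold. We do not verify the statements for such forms, and we do not treat the metaplectic and general spin groups which are also mentioned in \cite{HKT26a}. Like the earlier work, we take the classification of Arthur and Mok as given; see \cite{AGIKMS24} for its dependence on the twisted weighted fundamental lemma.
\end{rmk}

The article is arranged as follows. The results we quote are collected in \S\ref{sec background}, and our theorems are stated in \S\ref{sec results}. In \S\ref{sec lemmas} we prove some lemmas on Jacquet modules and standard modules. The conditions of Theorem \ref{thm criterion} are shown to be necessary in \S\ref{sec necessity} and sufficient in \S\ref{sec sufficiency}. The count is carried out in \S\ref{sec count}.

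\section{Background}\label{sec background}

Let $G$ be one of the quasi-split groups $\Sp_{2n}(F)$, $\SO_{2n+1}(F)$, $\OO_{2n}(F)$, $\UU_n(F)$, and let $N$ be the dimension of the standard representation of its dual group. In the unitary case $E/F$ is the defining quadratic extension, and otherwise $E=F$. Put $\nu=|\det|_E$. We write $\tau^*$ for the contragredient of a representation $\tau$ of $\GL_d(E)$, composed with Galois conjugation if $E\neq F$. We call $\tau$ \emph{self-dual} if $\tau\cong\tau^*$, and use the same language for parameters. The supercuspidal support of an irreducible $\tau$ is denoted by $\supp(\tau)$. We identify irreducible bounded representations $\rho$ of $W_E$ with unitary supercuspidal representations of general linear groups.

Normalized parabolic induction is written with $\times$ and $\rtimes$. For $\OO_{2n}$, parabolic subgroups are stabilizers of isotropic flags, as in \cite{MT02,AGIKMS24}, and the Langlands classification is that of \cite{BJ01}.

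\subsection{Local Arthur parameters}

A local Arthur parameter of $G$ is an isomorphism class of $N$-dimensional representations
\[
\psi=\bigoplus_i\rho_i\otimes S_{a_i}\otimes S_{b_i}
\]
of $W_E\times\SL_2(\BC)\times\SL_2(\BC)$ which are self-dual, with the sign and (if $E=F$) the determinant prescribed by $G$. Here $\rho_i$ is irreducible and bounded, and $S_a$ is the irreducible algebraic representation of dimension $a$. We call $\psi$ \emph{tempered} if all $b_i=1$. Restriction to the diagonal $\SL_2(\BC)$ gives a tempered parameter $\psi^\Delta$. An irreducible summand has \emph{good parity} if it is self-dual of the prescribed sign, and $\psi$ has good parity if all its irreducible summands do.

For self-dual $\rho$, let $\CC_\rho$ be the set of $c\in\frac12\Z_{\geq0}$ such that $\rho\otimes S_{2c+1}$ has good parity. Its elements are called \emph{columns}. Either $\CC_\rho=\Z_{\geq0}$ (the \emph{integer case}) or $\CC_\rho=\frac12+\Z_{\geq0}$ (the \emph{half-integer case}). We record a good parity summand $\rho\otimes S_a\otimes S_b$ as the \emph{row}
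\[
[A,B]_\rho,\qquad A=\frac{a+b}{2}-1,\quad B=\frac{a-b}{2}.
\]
Rows are counted with multiplicity. The diagonal restriction of $[A,B]_\rho$ is $\bigoplus_{c=|B|}^{A}\rho\otimes S_{2c+1}$.

\subsection{Segments and standard modules}

Let $\rho$ be self-dual and let $x,y\in\CC_\rho+\Z$ satisfy $x+y\geq-1$. The \emph{segment} $\seg{x,y}_\rho$ is the unique irreducible subrepresentation of
\[
\rho\nu^x\times\rho\nu^{x-1}\times\cdots\times\rho\nu^{-y}.
\]
It is empty if $x+y=-1$. Its dual is $\seg{y,x}_\rho$ and its exponent is $e(\seg{x,y}_\rho)=\frac{x-y}{2}$. We put $\delta_{\rho,c}=\seg{c,c}_\rho$. An \emph{arc} is a nonempty segment $\seg{x,y}_\rho$ with $x<y$. We omit $\rho$ when it is fixed. Linked segments, and their union and intersection, are as in \cite{Zel80}. The product of two unlinked segments is irreducible and independent of their order.

The representation $\tau_\psi$ of $\GL_N(E)$ attached to $\psi$ is a product of Speh representations, one for each summand. The factor $u_\rho(A,B)$ attached to the row $[A,B]_\rho$ is the unique irreducible subrepresentation of $\seg{B,A}\times\seg{B+1,A-1}\times\cdots\times\seg{A,B}$. By \cite{Tad95b}, in the Grothendieck group we have
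\begin{equation}\label{eq determinant}
u_\rho(A,B)=\sum_w\pm\prod_{x=B}^{A}\seg{x,w(x)}_\rho,
\end{equation}
where $w$ runs over the permutations of $\{B,B+1,\dots,A\}$ such that $x+w(x)\geq-1$ for all $x$.

Let $\mm=\{\Delta_1,\dots,\Delta_k\}$ be a multi-set of arcs with $e(\Delta_1)\leq\cdots\leq e(\Delta_k)$, and let $\sigma$ be an irreducible tempered representation whose parameter has good parity. The \emph{standard module}
\[
I(\mm,\sigma)=\Delta_1\times\cdots\times\Delta_k\rtimes\sigma
\]
has a unique irreducible subrepresentation $L(\mm,\sigma)$. We say that the representations $L(\mm,\sigma)$ have good parity. The notation $I(\mm,\sigma)$ always carries these assumptions on $\mm$ and $\sigma$.

\subsection{Local Arthur packets}

The packet $\Pi_\psi$ is a finite multi-set of irreducible unitary representations, and each member $\pi$ carries a sign $\seg{s_\psi,\pi}$. Put
\[
S(\psi)=\sum_{\pi\in\Pi_\psi}\seg{s_\psi,\pi}\,\pi .
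\]

\begin{thm}[{\cite[Theorem 2.2.1, \S2.4]{Art13}, \cite{Mok15}; see \cite[\S1]{AGIKMS24}}]\label{thm packets}\
\begin{enumerate}
\item $S(\psi)$ is stable, and its twisted endoscopic transfer is the twisted character of $\tau_\psi$.
\item Let $\psi_+$ and $\psi_-$ be the sums of the summands of $\psi$ with $b$ odd and with $b$ even, respectively. Then $\sum_{\pi\in\Pi_\psi}\pi$ is the endoscopic transfer of $S(\psi_+)\otimes S(\psi_-)$.
\item If $\psi=\psi_1\oplus\psi_0\oplus\psi_1^*$, then $\Pi_\psi$ consists of the irreducible summands of $\tau_{\psi_1}\rtimes\pi_0$ for $\pi_0\in\Pi_{\psi_0}$.
\end{enumerate}
\end{thm}

In (2) we suppress the twists of $\psi_\pm$ by characters in the unitary case; they cancel in everything below. For $\OO_{2n}$, (1) and (2) are suitably normalized identities on $\SO_{2n}$. The virtual representations in this subsection are invariant under twisting by $\det$, so they are determined by their restrictions to $\SO_{2n}$.

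Transfer commutes with parabolic induction, which has the following consequence (see \cite[\S2.2]{Art13}). Let $\psi$ have good parity, and let $\nn$ be a self-dual multi-set of segments with support $\supp(\tau_\psi)$. Then $\nn$ consists of a multi-set of arcs $\mm$, the duals of these arcs, and the segments of a tempered parameter $\phi_0$. Put $S(\nn)=\sum_{\sigma\in\Pi_{\phi_0}}I(\mm,\sigma)$. We have
\begin{equation}\label{eq expansion}
S(\psi)=\sum_{\nn=\nn^*}\widetilde{c}(\nn)\,S(\nn),
\end{equation}
where the $\widetilde{c}(\nn)$ are the coefficients of the twisted character of $\tau_\psi$ in the basis of twisted characters of self-dual standard modules of $\GL_N(E)$.

Transfer also commutes with Jacquet modules. Let $\Jac_{\rho\nu^x}$ be the operator on Grothendieck groups which extracts the coefficient of $\rho\nu^x$ from the Jacquet module along the relevant maximal parabolic subgroup.

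\begin{thm}[{\cite{Hir04,MW06}, \cite[\S6, Appendix C]{Xu17a}; see also \cite[Appendix C]{AGIKMS24}}]\label{thm Jac transfer}
Under the transfer in Theorem \ref{thm packets}(2), $\Jac_{\rho\nu^x}$ corresponds to $\Jac_{\rho\nu^x}\otimes1+1\otimes\Jac_{\rho\nu^x}$. Under twisted transfer, it corresponds to the twisted Jacquet functor on $\GL_N(E)$ which removes $\rho\nu^x$ on the left and $\rho^*\nu^{-x}$ on the right.
\end{thm}

\subsection{Tempered representations}

\begin{thm}[{\cite{Art13,Mok15}; see \cite[\S1]{AGIKMS24}}]\label{thm LLC}
The packets $\Pi_\phi$ with $\phi$ tempered partition the irreducible tempered representations of $G$. The members $\pi(\phi,\ep)$ of $\Pi_\phi$ are indexed by the functions $\ep$ from the isomorphism classes of good parity summands of $\phi$ to $\{\pm1\}$ whose product, taken with multiplicities, is $1$. If $\phi=\phi_1\oplus\phi_0\oplus\phi_1^*$, then $\tau_{\phi_1}\rtimes\pi(\phi_0,\ep_0)$ is the direct sum of the $\pi(\phi,\ep)$ with $\ep$ extending $\ep_0$.
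\end{thm}

For $\pi=\pi(\phi,\ep)$ and $c\in\CC_\rho$, let $m_{\pi,\rho}(c)$ be the multiplicity of $\rho\otimes S_{2c+1}$ in $\phi$, and let $\ep_{\pi,\rho}(c)$ be its sign. We adopt the conventions
\[
\ep_{\pi,\rho}(c)=0\ \text{ if }m_{\pi,\rho}(c)=0,\qquad \ep_{\pi,\rho}(-\tfrac12)=1,
\]
and we drop subscripts which are clear from the context.

\begin{thm}[{M{\oe}glin; \cite{Xu17a}, \cite[Theorem 4.2]{Ato20}, \cite[Appendix C]{AGIKMS24}}]\label{thm derivative}
Let $\pi=\pi(\phi,\ep)$, with $\phi$ of good parity.
\begin{enumerate}
\item Suppose that $c\in\CC_\rho$ satisfies $c>0$, $m(c)>0$ and $\ep(c-1)\ep(c)\neq-1$. Then
\[
\pi\hookrightarrow(\rho\nu^c)^{m(c)}\rtimes\pi(\phi',\ep'),
\]
where $(\phi',\ep')$ is obtained by replacing every copy of $\rho\otimes S_{2c+1}$ by a copy of $\rho\otimes S_{2c-1}$ with the same sign. Here $S_0=0$.
\item If $\phi$ is multiplicity-free and (1) applies to no pair $(\rho,c)$, then $\pi$ is supercuspidal.
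\end{enumerate}
\end{thm}

Finally, fix $\delta=\delta_{\rho,c}$ with $c\in\CC_\rho$. For a representation $X$ of $G$ of finite length, let
\[
J(s,X):\delta\nu^s\rtimes X\longrightarrow\delta\nu^{-s}\rtimes X
\]
be the standard intertwining operator. It is formed with a Weyl representative, a measure and an isomorphism $\delta^*\cong\delta$ which do not depend on $X$, so it is functorial in $X$. For an $L$-parameter $\phi$, put
\[
\gamma_A(s,\phi)=\epsilon(s,\delta\times\phi^\vee)\,\frac{L(1+s,\delta\times\phi^\vee)}{L(s,\delta\times\phi^\vee)},
\]
with respect to a fixed additive character. We need the following case of the tempered local intertwining relation.

\begin{thm}[{\cite[\S\S2.3--2.4]{Art13}, \cite{Mok15}; see \cite[\S1]{AGIKMS24}}]\label{thm LIR}
There is a meromorphic function $\kappa(s)$, depending only on $\delta$ and $G$, with the following property. If $\pi\in\Pi_\phi$ with $\phi$ tempered and $m_{\pi,\rho}(c)>0$, then $\kappa(s)\gamma_A(s,\phi)J(s,\pi)$ is holomorphic at $s=0$, and its value there is the scalar $\ep_{\pi,\rho}(c)$. Up to a nonzero constant, $\kappa$ does not depend on the rank of $G$.
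\end{thm}

\section{Statement of results}\label{sec results}

Fix an irreducible tempered representation $\pi=\pi(\phi,\ep)$ of $G$.

\begin{defn}\label{def wall}
Let $\rho$ be self-dual. A number $u\in\frac12\Z_{\geq0}$ is a \emph{$\rho$-wall} of $\pi$ if
\begin{itemize}
\item $u\in\CC_\rho$ and $m_\rho(u)$ is even (possibly zero), or
\item $u\notin\CC_\rho$ and $\ep_\rho(u-\frac12)\,\ep_\rho(u+\frac12)\neq-1$.
\end{itemize}
The smallest $\rho$-wall is denoted by $u_\rho$.
\end{defn}

Thus, for columns $x<y$, the open interval $(x,y)$ contains no wall exactly when $\ep(x),\ep(x+1),\dots,\ep(y)$ are nonzero and alternate, and $m(c)$ is odd for $x<c<y$.

\begin{defn}
The row $[A,B]_\rho$ \emph{meets} the column $c$ if $|B|\leq c\leq A$. It \emph{enters} $c$ if it meets $c$ and $c\neq B$.
\end{defn}

So the row enters $B+1,\dots,A$ if $B\geq0$, and it enters $-B,\dots,A$ if $B<0$.

\begin{thm}[the set $\Psi(\pi)$]\label{thm criterion}
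Let $\psi$ be a local Arthur parameter of $G$. Then $\pi\in\Pi_\psi$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] $\psi^\Delta=\phi$, and every summand of $\psi$ which is not of good parity has $b=1$.
\item[(b)] For each self-dual $\rho$, each column is entered by at most one $\rho$-row of $\psi$.
\item[(c)] For each row $[A,B]_\rho$ of $\psi$, there is no $\rho$-wall $u$ of $\pi$ with $B<u<A$.
\end{enumerate}
\end{thm}

For $\Sp_{2n}$ and $\SO_{2n+1}$, this is a closed form, with an independent proof, of information which is also determined by \cite[Theorem 8.27]{HLL22}.

To state the count, let
\[
\Sigma_\rho=\{c\in\CC_\rho \mid c>0,\ \ep_\rho(c-1)\ep_\rho(c)=-1\}
\]
be the set of \emph{sign changes}. By our conventions, $\frac12\in\Sigma_\rho$ exactly when $\ep_\rho(\frac12)=-1$. For $c\in\Sigma_\rho$, put
\[
h_c=\begin{cases}1&\text{if }1\leq c\leq u_\rho,\\0&\text{otherwise,}\end{cases}
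\qquad
q_c=\begin{cases}1&\text{if }c\geq1\text{ and }m_\rho(c-1)\in\{3,5,7,\dots\},\\0&\text{otherwise.}\end{cases}
\]

\begin{thm}[the count]\label{thm count}
For every irreducible tempered representation $\pi$ of $G$,
\begin{equation}\label{eq closed}
|\Psi(\pi)|=\prod_\rho N_\rho,\qquad
N_\rho=\sum_{J\subseteq\Sigma_\rho}\ \prod_{c\in J}\bigl(1+h_c+q_c\mathbf{1}_J(c-1)\bigr),
\end{equation}
where $\rho$ runs over the self-dual representations and $\mathbf{1}_J$ is the indicator function of $J$. Equivalently, $N_\rho$ is the eventual value of the sequence $N(c)$, $c\in\CC_\rho+\Z$, defined by $N(c)=1$ for $c\leq0$ and
\begin{equation}\label{eq recursion}
N(c)=\begin{cases}
N(c-1)&\text{if }c\notin\Sigma_\rho,\\
(2+h_c+q_c)\,N(c-1)-q_c\,N(c-2)&\text{if }c\in\Sigma_\rho.
\end{cases}
\end{equation}
\end{thm}

\begin{rmk}
In the integer case, the four values of $(h_c,q_c)$ give the four recursions of \cite{HKT26a}, and the blocks of that paper are separated by walls.
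\end{rmk}

\begin{cor}\label{cor bounds}
Let $a$ and $b$ be the numbers of pairs $(\rho,c)$, $c\in\Sigma_\rho$, with $h_c=0$ and with $h_c=1$, respectively.
\begin{enumerate}
\item We have $|\Psi(\pi)|\geq2^a3^b$, with equality if $\pi$ is a discrete series representation.
\item $\pi$ lies in only one packet if and only if every $\Sigma_\rho$ is empty.
\item We have $N_\rho\leq U_{|\Sigma_\rho|}$, where $U_0=1$, $U_1=3$ and $U_k=4U_{k-1}-U_{k-2}$. Equality holds if the nonempty columns are $0,1,\dots,k$, each with multiplicity $3$, and their signs alternate.
\end{enumerate}
\end{cor}

\begin{exmp}
Let $G$ be odd special orthogonal and let $\rho$ be trivial, so that we are in the half-integer case. Write $(a,b)$ for $S_a\otimes S_b$.

For $\SO_9(F)$, take $\phi=2S_2+S_4$ with signs $(-,+)$. Then $\Sigma_\rho=\{\frac12,\frac32\}$ and $u_\rho=\frac12$. The set $\Psi(\pi)$ has the four members
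\[
2(2,1)+(4,1),\quad (1,2)+(2,1)+(4,1),\quad (2,1)+(3,2),\quad (1,2)+(3,2).
\]
For $\SO_{17}(F)$, take $\phi=3S_2+S_4+S_6$ with signs $(-,+,-)$. Now $u_\rho=3$, and \eqref{eq recursion} gives $N(\frac12)=2$, $N(\frac32)=7$ and $|\Psi(\pi)|=N(\frac52)=21$.
\end{exmp}

\section{Basic notions and lemmas}\label{sec lemmas}

\subsection{Two invariants of the supercuspidal support}

For an irreducible representation $\pi$ of $G$, let $\lambda(\pi)$ be the supercuspidal support of the representation of $\GL_N(E)$ with the same $L$-parameter.

Let $D=\langle t_+,t_-\mid t_+^2=t_-^2=1\rangle$ be the infinite dihedral group. For $\pi$ tempered and $\rho$ self-dual, define
\[
g_\rho(\pi)=\prod_{c}t_{\ep_\rho(c)}^{\,m_\rho(c)}\in D,
\]
where the product runs over the nonempty columns in increasing order. Let $D_\rho=\{1\}$ in the integer case and $D_\rho=\{1,t_+\}$ in the half-integer case. The next lemma repackages M{\oe}glin's description of the supercuspidal support.

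\begin{lemma}\label{lem invariants}
Let $\tau$ and $\sigma$ be irreducible, and let $\pi$ be an irreducible subquotient of $\tau\rtimes\sigma$.
\begin{enumerate}
\item $\lambda(\pi)=\supp(\tau)+\supp(\tau^*)+\lambda(\sigma)$.
\item If $\pi$ and $\sigma$ are tempered, then $D_\rho\,g_\rho(\pi)=D_\rho\,g_\rho(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions are evident for the embeddings given by the Langlands classification, by Theorem \ref{thm LLC}, and by Theorem \ref{thm derivative}(1). Indeed, among the last two, $g_\rho$ changes only when the column $\frac12$ with sign $+$ is deleted, and then it is multiplied on the left by a power of $t_+$. By Theorem \ref{thm derivative}(2), a sequence of such embeddings leads from any irreducible representation to a supercuspidal one. Apply this to $\pi$ and to $\sigma$. By uniqueness of the supercuspidal support, we reach the same supercuspidal representation of a classical group, and the general linear parts differ by $\supp(\tau)$ up to duals. The lemma follows.
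\end{proof}

By (1), all irreducible subquotients of $I(\mm,\sigma)$ have good parity. For $\pi$ tempered, $m_{\pi,\rho}(c)$ is the multiplicity of $\rho\nu^c$ in $\lambda(\pi)$ minus that of $\rho\nu^{c+1}$. Hence a tempered subquotient $\pi$ of $I(\mm,\sigma)$ satisfies
\begin{equation}\label{eq multiplicities}
m_{\pi,\rho}(c)=m_{\sigma,\rho}(c)+\#\{y=c\}+\#\{x=c\}-\#\{x=-c-1\},
\end{equation}
where we count arcs $\seg{x,y}_\rho$ of $\mm$. An arc with $y<c$ contributes nothing to \eqref{eq multiplicities}, and an arc with $y=c$ contributes exactly $1$.

\subsection{Words}

\begin{defn}
Let $X$ be a representation of finite length of a classical or general linear group. A sequence $(x_1,\dots,x_k)$ of real numbers is a \emph{$\rho$-word} of $X$ if the Jacquet module of $X$ along a standard parabolic subgroup has an irreducible subquotient of the form $\rho\nu^{x_1}\otimes\cdots\otimes\rho\nu^{x_k}\otimes X_0$.
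\end{defn}

Words of a subquotient of $X$ are words of $X$. We use three standard facts.
\begin{enumerate}
\item[(W1)] The words of $\tau_1\times\tau_2$ are the shuffles of a word of $\tau_1$ and a word of $\tau_2$. The $\rho$-words of $\seg{x,y}_\rho$ are the initial pieces of $(x,x-1,\dots,-y)$ (\cite{Zel80}).
\item[(W2)] The $\rho$-words of $\seg{x,y}_\rho\rtimes X$ are the shuffles of a $\rho$-word of $X$, a $\rho$-word of $\seg{x,y}_\rho$ and a $\rho$-word of $\seg{y,x}_\rho$, where the last two have total length at most $x+y+1$. For self-dual $\rho'\not\cong\rho$, its $\rho'$-words are those of $X$ (\cite{Tad95a,MT02}).
\item[(W3)] Every nonempty weakly increasing $\rho$-word of $u_\rho(A,B)$ has the form $(B,B+1,\dots,z)$ with $z\leq A$.
\end{enumerate}
For (W3), recall from \cite{KL12} that a word of $u_\rho(A,B)$ reads off entries of the array $(B+i-j)$, $0\leq i\leq A-B$, $0\leq j\leq A+B$, each entry being read after all those above it and to its left. The first letter is $B$, and the first letter with $j>0$ would be $B-1$.

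The following lemma is essentially due to M{\oe}glin (see \cite{Moe09b} and \cite[\S8]{Xu17b}). We include the argument, since it applies to all our groups.

\begin{lemma}\label{lem packet words}
Let $\psi$ have good parity and let $\pi\in\Pi_\psi$.
\begin{enumerate}
\item If $\pi$ is tempered, then its $L$-parameter is $\psi^\Delta$.
\item Every $\rho$-word of $\pi$ is a shuffle of $\rho$-words of the representations $u_\rho(A,B)$, one for each $\rho$-row $[A,B]_\rho$ of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=\sum_{\pi'\in\Pi_\psi}\pi'$, a sum without cancellation. By Theorem \ref{thm packets}(2) and \eqref{eq expansion}, $X$ is a linear combination of transfers of products $S(\nn_+)\otimes S(\nn_-)$. By the tempered character identities, each such transfer is a combination of standard modules with $L$-parameter $\nn_++\nn_-$. Lemma \ref{lem invariants}(1) gives $\lambda(\pi)=\supp(\tau_\psi)=\supp(\tau_{\psi^\Delta})$. A tempered parameter is determined by its support, so (1) follows.

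Let $(x_1,\dots,x_k)$ be a $\rho$-word of $\pi$. Then $\Jac_{\rho\nu^{x_k}}\cdots\Jac_{\rho\nu^{x_1}}X\neq0$. By Theorem \ref{thm Jac transfer}, the word is a shuffle of two sequences along which the twisted Jacquet modules of $\tau_{\psi_+}$ and $\tau_{\psi_-}$ are nonzero. In particular, these sequences are words of $\tau_{\psi_+}$ and $\tau_{\psi_-}$. Now apply (W1).
\end{proof}

\subsection{Signs of subquotients}

The next lemma says that an arc can affect only the signs of the columns to which it is linked. Comparisons of normalizing factors of this kind also occur in \cite{AGIKMS24}.

\begin{lemma}\label{lem signs}
Let $\pi$ be an irreducible tempered subquotient of $I(\mm,\sigma)$. Suppose that $m_{\pi,\rho}(c)>0$, that $m_{\sigma,\rho}(c)>0$, and that $\delta=\delta_{\rho,c}$ is linked to no arc of $\mm$. Then $\ep_{\pi,\rho}(c)=\ep_{\sigma,\rho}(c)$.
\end{lemma}

\begin{proof}
Write the arcs as $\Delta_j=\Delta_j^0\nu^{e_j}$ with $\Delta_j^0$ unitary, and put $e=(e_1,\dots,e_k)$. For $z\in\BC^k$, let
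\[
X_z=\Delta_1^0\nu^{z_1}\times\cdots\times\Delta_k^0\nu^{z_k}\rtimes\sigma.
\]
Let $\phi_z$ be the sum of the parameters of $\sigma$, of the $\Delta_j^0\nu^{z_j}$, and of their duals. Consider the meromorphic family of operators
\[
R(s,z)=\kappa(s)\,\gamma_A(s,\phi_z)\,J(s,X_z),
\]
acting on a fixed space in the compact picture. Let $\Omega$ be the set of $z$ such that $\delta$ is linked to no $\Delta_j^0\nu^{z_j}$. It is open and connected, and it contains $i\R^k$ and $e$.

By multiplicativity, $R(s,z)$ is, up to a nowhere vanishing holomorphic scalar, a composite of operators of three kinds:
\begin{itemize}
\item the normalized operators which move $\delta\nu^s$ past each $\Delta_j^0\nu^{z_j}$;
\item the normalized operator of Theorem \ref{thm LIR} for $\sigma$;
\item the normalized operators which move $\delta\nu^{-s}$ back.
\end{itemize}
The normalized operator exchanging two segments is holomorphic wherever they are unlinked (\cite[I.6.3]{MW89}). So $R$ is holomorphic near $\{0\}\times\Omega$. For $z\in i\R^k$, Theorems \ref{thm LLC} and \ref{thm LIR} show that $R(0,z)$ is the scalar $\ep_\sigma(c)$. By analytic continuation, so is $R(0,e)$.

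Since $J$ is functorial, we may pass to the subquotient $\pi$ of $X_e$. Thus $\kappa(s)\gamma_A(s,\phi_e)J(s,\pi)$ tends to $\ep_\sigma(c)$ as $s\to0$. By Theorem \ref{thm LIR}, it remains to show that $\gamma_A(s,\phi_e)/\gamma_A(s,\phi_\pi)\to1$, where $\phi_\pi$ is the parameter of $\pi$. For self-dual $\phi$ we have
\[
\gamma_A(s,\phi)=\gamma(s,\delta\times\phi^\vee)\,\frac{L(1+s,\delta\times\phi^\vee)}{L(1-s,\delta\times\phi^\vee)}.
\]
The $\gamma$-factor depends only on the supercuspidal support, so it is the same for $\phi_e$ and $\phi_\pi$ by Lemma \ref{lem invariants}(1). For a segment $\Delta$, the function $L(s,\delta\times\Delta^\vee)$ has a pole at $s=1$ only if $\delta$ and $\Delta$ are linked. No segment of $\phi_e$ or $\phi_\pi$ is linked to $\delta$. Hence the quotient of $L$-factors tends to $1$ for both parameters.
\end{proof}

\subsection{Lemmas on standard modules}

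\begin{lemma}\label{lem one arc}
Let $\seg{x,y}_\rho$ be an arc and let $L(\mm',\sigma')$ be a subquotient of $I(\seg{x,y}_\rho,\sigma)$. Then every arc of $\mm'$ has the form $\seg{x',y'}_\rho$ with $x\leq x'<y'\leq y$, and no two arcs of $\mm'$ have the same $y'$.
\end{lemma}

\begin{proof}
Let $\seg{x',y'}_{\rho'}$ be an arc of $\mm'$, and let $u$ be real with $x'<u\leq y'$. Unlinked segments commute. So we may reorder $I(\mm',\sigma')$ to begin with the $\rho'$-arcs whose first coordinate is less than $u$, in increasing order of that coordinate. By Frobenius reciprocity, the concatenation of their full words is a $\rho'$-word $\omega$ of $L(\mm',\sigma')$, and hence of $\seg{x,y}_\rho\rtimes\sigma$. All letters of $\omega$ are less than $u$, and one of them is $-y'\leq-u$.

Write $\omega$ as a shuffle according to (W2). By Lemma \ref{lem packet words}(2), a word of $\sigma$ is a shuffle of initial pieces of sequences $(c,\dots,-c)$. If all its letters are less than $u$, then they are all greater than $-u$. The same holds for an initial piece of $(y,\dots,-x)$, because $x<y$. So every occurrence of $-y'$ in $\omega$ comes from the initial piece of $(x,\dots,-y)$. It follows that $\rho'=\rho$, that $x<u$ and $y'\leq y$, and that $-y'$ occurs only once in $\omega$. Letting $u$ tend to $x'$ gives $x\leq x'$. Taking $u=y'$ gives the last assertion.
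\end{proof}

For $\mm=\{\Delta_j\}$, with $\Delta_j$ a representation of $\GL_{n_j}(E)$, put $\|\mm\|=\sum_jn_j\,e(\Delta_j)^2$. The following reduction to corank one goes back to Speh and Vogan \cite{SV80}.

\begin{lemma}\label{lem corank one}
Let $\pi$ be an irreducible tempered subquotient of $I(\mm,\sigma)$, where $\mm\neq\emptyset$. Then $\pi$ is a subquotient of some $I(\mm_1,\sigma')$ with $\|\mm_1\|<\|\mm\|$ which arises in one of two ways.
\begin{enumerate}
\item[(i)] There are two members $\Delta,\Delta_1$ of $\mm$ such that some $\Delta'\in\{\Delta_1,\Delta_1^*\}$ is linked to $\Delta$. We have $\mm_1=\mm-\Delta-\Delta_1+\mm'$, where $\mm'$ consists of the arcs among $\Delta\cup\Delta'$, $\Delta\cap\Delta'$ and their duals.
\item[(ii)] There are $\Delta\in\mm$ and a subquotient $L(\mm',\sigma')\neq L(\Delta,\sigma)$ of $\Delta\rtimes\sigma$. We have $\mm_1=\mm-\Delta+\mm'$.
\end{enumerate}
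\end{lemma}

\begin{proof}
The long intertwining operator $\Delta_1^*\times\cdots\times\Delta_k^*\rtimes\sigma\to I(\mm,\sigma)$ has the non-tempered image $L(\mm,\sigma)$. So $\pi$ is a subquotient of its kernel, and hence of the kernel of one of its corank one factors.

A factor which exchanges two segments is an isomorphism unless they are linked. In that case its kernel is induced from the product of their union and intersection (\cite{Zel80}). Replacing a segment by its dual does not change the composition factors, and segments of exponent $0$ can be absorbed into the tempered part. This gives (i). The remaining factors are induced from the operators $\Delta^*\rtimes\sigma\to\Delta\rtimes\sigma$, with image $L(\Delta,\sigma)$, and they give (ii).

In any standard module, the subquotients other than the Langlands subquotient have Langlands exponents of strictly smaller norm (\cite[XI.2.13]{BW00}). Applying this to $\Delta\times\Delta'$ in case (i), and to $\Delta\rtimes\sigma$ in case (ii), gives $\|\mm_1\|<\|\mm\|$.
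\end{proof}

\section{Necessity of the conditions}\label{sec necessity}

\subsection{Reduction to good parity}

Write $\psi=\psi_1\oplus\psi_0\oplus\psi_1^*$, where $\psi_0$ has good parity and no summand of $\psi_1$ does. By Theorem \ref{thm packets}(3), $\pi\in\Pi_\psi$ if and only if $\pi\hookrightarrow\tau_{\psi_1}\rtimes\pi_0$ for some $\pi_0\in\Pi_{\psi_0}$. Since $\pi$ is tempered, Frobenius reciprocity and Casselman's criterion force $\tau_{\psi_1}$ and $\pi_0$ to be tempered. The parameter of $\pi_0$ is then $\psi_0^\Delta$, by Lemma \ref{lem packet words}(1). By Theorem \ref{thm LLC}, we conclude that $\pi\in\Pi_\psi$ if and only if (a) holds and $\pi(\psi_0^\Delta,\ep)\in\Pi_{\psi_0}$.

In proving Theorem \ref{thm criterion}, we may therefore assume that $\psi$ has good parity and that $\psi^\Delta=\phi$. We do so in this section and the next. Then $m_\rho(c)$ is the number of $\rho$-rows which meet $c$.

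\subsection{Words attached to walls}

Fix a self-dual $\rho$.

\begin{lemma}\label{lem wall word}\
\begin{enumerate}
\item If $c>0$ and $m(c)>0$, then $(c,\dots,c)$, with $m(c)-1$ letters, is a word of $\pi$.
\item If $u$ is a wall, then $\pi$ has a weakly increasing word whose letters are all at least $u$, and in which every column $y>u$ occurs $m(y)$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem \ref{thm LLC}, $\pi\cong\delta_c^k\rtimes\pi_1$ with $m_{\pi_1}(c)=m(c)-2k\in\{1,2\}$. By (W2), each factor $\delta_c$ supplies two letters $c$. If $m_{\pi_1}(c)=2$, then $\pi_1$ embeds in some $\delta_c\rtimes\pi_0$, so it supplies one more.

(2) First let $u\notin\CC_\rho$, and put $c=u+\frac12$. Apply Theorem \ref{thm derivative}(1) to the nonempty columns among $c,c+1,\dots$, in this order. The hypothesis holds at $c$ because $u$ is a wall. It holds at each later column because the preceding column is by then empty. We obtain
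\[
\pi\hookrightarrow\tau_c\rtimes\pi',\qquad \tau_c=(\rho\nu^c)^{m(c)}\times(\rho\nu^{c+1})^{m(c+1)}\times\cdots,
\]
which gives the required word.

Now let $u\in\CC_\rho$ and $m(u)=2k$. Then $\pi\hookrightarrow\delta_u^k\rtimes\pi_0$ with $m_{\pi_0}(u)=0$. As $u+\frac12$ is a wall of $\pi_0$, the first case gives $\pi_0\hookrightarrow\tau_{u+1}\rtimes\pi'$. We have $\delta_u^k\hookrightarrow(\rho\nu^u)^k\times\seg{u-1,u}^k$, and $\seg{u-1,u}$ is not linked to $\rho\nu^y$ for $y\geq u+1$. Hence
\[
\pi\hookrightarrow(\rho\nu^u)^k\times\tau_{u+1}\times\seg{u-1,u}^k\rtimes\pi',
\]
and the first two factors give the required word.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm criterion}]
Suppose that $\pi\in\Pi_\psi$. By Lemma \ref{lem packet words}(2) and (W3), a weakly increasing word of $\pi$ is a shuffle in which each row $[A,B]_\rho$ contributes either nothing or a sequence $(B,B+1,\dots,z)$ with $z\leq A$.

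Apply this to the word of Lemma \ref{lem wall word}(1). It shows that at least $m(c)-1$ of the $m(c)$ rows meeting $c>0$ have $B=c$. So at most one row enters $c$. No row enters $0$, and (b) follows.

Next, suppose that a row $r=[A,B]_\rho$ and a wall $u$ satisfy $B<u<A$. The word of Lemma \ref{lem wall word}(2) contains the letter $A$ exactly $m(A)$ times. Each of these letters comes from a different row $[A',B']_\rho$ with $0\leq u\leq B'\leq A\leq A'$. Such a row meets the column $A$ and is not $r$. Since $r$ also meets $A$, at least $m(A)+1$ rows meet $A$. This contradiction proves (c).
\end{proof}

\section{Sufficiency of the conditions}\label{sec sufficiency}

\subsection{Standard modules which do not contain \texorpdfstring{$\pi$}{pi}}

In this subsection $\pi$ is any irreducible tempered representation of good parity. We fix $\rho$, and columns, walls, multiplicities and signs all refer to $\rho$. The first result will handle rows with $B<0$.

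\begin{prop}\label{prop negative}
Suppose that $\mm$ contains an arc $\seg{x,y}_\rho$ such that $\pi$ has no wall less than $y$, and that all other arcs $\seg{x',y'}_\rho$ of $\mm$ have $y'<y$. Then $\pi$ is not a subquotient of $I(\mm,\sigma)$.
\end{prop}

\begin{proof}
Suppose that it is. By \eqref{eq multiplicities}, $m_\sigma(y)=m_\pi(y)-1$ and $m_\sigma(c)=m_\pi(c)$ for $c>y$. For $c\geq y$, every $\rho$-arc of $\mm$ is contained in $\delta_c$, and so is not linked to it. By Lemma \ref{lem signs}, $\ep_\sigma(c)=\ep_\pi(c)$ whenever $c\geq y$ and $m_\sigma(c)>0$.

Let $k$ be the number of columns $c\leq y$. Since $m_\pi(c)$ is odd for $c<y$, we have
\[
g_\rho(\pi)=ZQ,\qquad g_\rho(\sigma)=Z'Q,\qquad Z=\prod_{c\leq y}t_{\ep_\pi(c)}.
\]
Here $Q$ and $Z'$ are the contributions to $g_\rho(\sigma)$ of the columns $c\geq y$ and $c<y$, respectively. The length of $Z'$ in $D$ is at most $k-1$. The factors of $Z$ alternate, and in the half-integer case the first one is $t_-$, because $0$ is not a wall. So every element of $D_\rho Z$ has length at least $k$. This contradicts Lemma \ref{lem invariants}(2).
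\end{proof}

For rows with $B\geq0$, we begin with a single arc.

\begin{lemma}\label{lem single}
Let $0\leq x<y$. If $\pi$ is a subquotient of $I(\seg{x,y}_\rho,\sigma)$, then $m_\pi(x)>0$ and $\pi$ has a wall in $(x,y)$.
\end{lemma}

\begin{proof}
By \eqref{eq multiplicities}, $m_\pi-m_\sigma$ equals $1$ at $x$ and $y$ and vanishes elsewhere. The segments $\delta_c$ and $\seg{x,y}$ are nested if $c\leq x$ or $c\geq y$. By Lemma \ref{lem signs}, the signs of $\pi$ and $\sigma$ agree at all such $c$ with $m_\sigma(c)>0$.

Suppose that $(x,y)$ contains no wall of $\pi$. Then
\[
g_\rho(\pi)=PZQ,\quad g_\rho(\sigma)=PZ'Q,\qquad Z=\prod_{x\leq c\leq y}t_{\ep_\pi(c)},\quad Z'=\prod_{x<c<y}t_{\ep_\sigma(c)},
\]
where $P$ and $Q$ are the contributions to $g_\rho(\sigma)$ of the columns $c\leq x$ and $c\geq y$. The lengths of $g_\rho(\pi)$ and $g_\rho(\sigma)$ have the same parity. So Lemma \ref{lem invariants}(2) gives $g_\rho(\pi)=g_\rho(\sigma)$, even in the half-integer case, and hence $Z=Z'$. But $Z$ is alternating of length $y-x+1$, while $Z'$ has length at most $y-x-1$.
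\end{proof}

\begin{prop}\label{prop positive}
Let $B<A$ be columns such that $\pi$ has no wall in $(B,A)$, and such that $m_\pi(c)=1$ for $B<c<A$. Call an arc $\seg{x,y}_\rho$ \emph{low} if $y\leq B$, and \emph{high} if $B\leq x<y\leq A$. Suppose that
\begin{enumerate}
\item every $\rho$-arc of $\mm$ is low or high;
\item at most one $\rho$-arc of $\mm$ has $y=A$;
\item $\mm$ contains a high arc.
\end{enumerate}
Then $\pi$ is not a subquotient of $I(\mm,\sigma)$.
\end{prop}

\begin{proof}
Suppose otherwise. By Lemma \ref{lem invariants}(1), there are only finitely many counterexamples $(\mm,\sigma)$. Choose one with $\|\mm\|$ minimal.

The high arcs of $\mm$ have pairwise distinct second coordinates. For the value $A$ this is (2). For a value $c$ with $B<c<A$, it follows from \eqref{eq multiplicities} and $m_\pi(c)=1$, as no low or high arc has $x=-c-1$.

Let $(\mm_1,\sigma')$ be given by Lemma \ref{lem corank one}. By minimality, $\mm_1$ fails one of (1)--(3).

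\emph{Case (i).} A low arc and its dual have their exponents in $[-B,B]$. They are therefore contained in every high arc and in its dual, so a low arc and a high arc cannot be the two arcs involved. If the two arcs are both low, or both belong to some $\rho'\not\cong\rho$, then the arcs of $\mm'$ are of the same kind, and $\mm_1$ satisfies (1)--(3).

So both arcs are high, say $\seg{x,y}$ and $\seg{x',y'}$ with $y>y'$. The union and the intersection are obtained by pairing the four numbers $x,y,x',y'\in[B,A]$ in another way. Thus the arcs of $\mm'$ are high, and (2) persists. The largest of the four numbers is $y$, and it occurs only once. So the segment having $y$ as a coordinate is an arc or the dual of one. Again $\mm_1$ satisfies (1)--(3), which is a contradiction.

\emph{Case (ii).} Here $\mm_1=\mm-\Delta+\mm'$. By Lemma \ref{lem one arc}, $\mm_1$ satisfies (1) and (2), so it has no high arc. Hence $\Delta=\seg{x,y}_\rho$ is the only high arc of $\mm$. The arcs of $\mm'$ would be high by Lemma \ref{lem one arc}, so $\mm'=\emptyset$. Thus $\sigma'$ is a tempered subquotient of $\seg{x,y}\rtimes\sigma$. By Lemma \ref{lem single}, $m_{\sigma'}(x)>0$ and $\sigma'$ has a wall in $(x,y)$.

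Now $\pi$ is a subquotient of $I(\mm_1,\sigma')$, and all $\rho$-arcs of $\mm_1$ are low. By \eqref{eq multiplicities}, $m_\pi(c)=m_{\sigma'}(c)$ for $c>B$. The columns $x,\dots,y$ are nonempty for $\pi$, hence for both representations. Low arcs are not linked to $\delta_c$ for $c\geq B$, so Lemma \ref{lem signs} shows that the signs of $\pi$ and $\sigma'$ agree on these columns. Therefore $\pi$ has a wall in $(x,y)\subseteq(B,A)$, which is a contradiction.
\end{proof}

\subsection{The stable character modulo 2}

Let $\mathcal{W}$ be the set of families $w=(w_r)$, indexed by the rows $r=[A,B]_\rho$ of $\psi$, in which $w_r$ is a permutation as in \eqref{eq determinant}. Let $\nn_w$ be the multi-set of all the nonempty segments $\seg{x,w_r(x)}_\rho$. The set $\mathcal{W}$ is closed under inversion, and $\nn_{w^{-1}}=\nn_w^*$.

Exact formulas for twisted characters are given in \cite{MW06} when $E=F$. A congruence is enough for our purposes.

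\begin{lemma}\label{lem mod two}
In the Grothendieck group of $G$,
\[
S(\psi)\equiv\sum_{w\in\mathcal{W},\ w^2=1}S(\nn_w)\pmod 2.
\]
\end{lemma}

\begin{proof}
Let $M$ be the matrix of multiplicities of irreducible representations in standard modules of $\GL_N(E)$, indexed by the multi-sets of segments with support $\supp(\tau_\psi)$. It is unitriangular. Both $M$ and $M^{-1}$ are unchanged when $*$ is applied to both indices. Denote by a subscript $0$ the submatrix on the self-dual indices. In an entry of $M^{-1}M=1$ with self-dual indices, the terms whose middle index is not self-dual come in equal pairs. So $(M^{-1})_0M_0\equiv1\pmod2$.

Let $\widetilde{M}$ be the analogous unitriangular matrix for twisted characters. Extend a self-dual standard module to the semidirect product of $\GL_N(E)$ with the twisting involution. Each composition factor of the extension either restricts to a sum $\tau\oplus\tau^*$ with $\tau\not\cong\tau^*$, or is one of the two extensions of a self-dual irreducible $\tau$. A factor of the first kind has zero twisted character. A factor of the second kind contributes $\pm$ the twisted character of $\tau$. So $\widetilde{M}\equiv M_0$, and therefore $\widetilde{M}^{-1}\equiv(M^{-1})_0\pmod2$.

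Thus $\widetilde{c}(\nn)$ in \eqref{eq expansion} is congruent to the coefficient of $\nn$ in the ordinary expansion of $\tau_\psi$. By \eqref{eq determinant}, this is congruent to the number of $w\in\mathcal{W}$ with $\nn_w=\nn$. Inversion acts on the set of such $w$, so this number is congruent to the number of those with $w^2=1$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm criterion}]
Suppose that $\psi$ satisfies (a), (b) and (c). We argue by induction on $N$.

First suppose that a row $[c,c]_\rho$ occurs at least twice, and let $\psi_0$ be obtained by deleting two copies of it. By Theorem \ref{thm LLC}, $\pi\hookrightarrow\delta_{\rho,c}\rtimes\pi_0$, where $\pi_0$ has parameter $\psi_0^\Delta$ and the same signs as $\pi$. The pair $(\psi_0,\pi_0)$ clearly satisfies (a) and (b). The walls of $\pi_0$ are those of $\pi$, unless $m_\pi(c)=2$, when $c\pm\frac12$ may be added. In that case, a row $[A,B]_\rho$ of $\psi_0$ with a new wall in $(B,A)$ would have $B\leq c\leq A$. It cannot have $B<c<A$, because $c$ is a wall of $\pi$. It cannot have $B=c$ or $A=c$, because $m_{\pi_0}(c)=0$. So (c) holds as well. By induction $\pi_0\in\Pi_{\psi_0}$, and then $\pi\in\Pi_\psi$ by Theorem \ref{thm packets}(3).

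We may now assume that no row $[c,c]_\rho$ is repeated. We show that the coefficient of $\pi$ in $S(\psi)$ is odd, which implies $\pi\in\Pi_\psi$.

Let $w\in\mathcal{W}$ with $w^2=1$. Call a row $r=[A,B]_\rho$ \emph{active} if $w_r$ moves one of $|B|,\dots,A$. If $r$ is inactive, then $w_r$ is uniquely determined. This is clear for $B\geq0$. For $B<0$, the map $w_r$ permutes $\{B,\dots,-B-1\}$, and on this set the non-negative integers $x+w_r(x)+1$ sum to $0$. So $w_r(x)=-x-1$ there. In both cases, $r$ contributes to $\nn_w$ exactly the segments $\delta_{\rho,c}$ with $|B|\leq c\leq A$.

Hence exactly one $w$ has no active row. Its term $S(\nn_w)$ is the sum of the members of $\Pi_\phi$, in which $\pi$ occurs once. By Lemma \ref{lem mod two}, it suffices to show that $\pi$ does not occur in $S(\nn_w)$ when some row is active.

Fix such a $w$, and let $\mm$ be the multi-set of arcs in $\nn_w$. Choose $\rho$ for which there is an active row, and choose an active row $r=[A,B]_\rho$ with $A$ maximal. Let $y$ be the largest element moved by $w_r$. Then $y\geq|B|$, so $\seg{w_r(y),y}_\rho$ is an arc. The arcs coming from $r$ have their coordinates in $[B,y]$ and have distinct second coordinates. Every other $\rho$-arc of $\mm$ comes from another active row $[A',B']_\rho$, and its second coordinate is at most $A'$. Such a row has $A'>B'$, so it enters $A'$. By (b) and the maximality of $A$, the column $A'$ is smaller than every column entered by $r$.

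Suppose that $B<0$. Then $A'<-B\leq y$ for all other active $\rho$-rows. By (c), $\pi$ has no wall less than $A$, and $y\leq A$. So Proposition \ref{prop negative} applies to $\mm$.

Suppose that $B\geq0$. Then $A'\leq B$ for all other active $\rho$-rows, so $\mm$ satisfies (1)--(3) of Proposition \ref{prop positive}. By (c), there is no wall in $(B,A)$. Let $c$ be a column with $B<c<A$. The row $r$ enters both $c$ and $c+1$. By (b), any other $\rho$-row meeting $c$ must be $[c,c]_\rho$, and there is at most one such row. As $m_\pi(c)$ is odd, we get $m_\pi(c)=1$. So Proposition \ref{prop positive} applies to $\mm$.

In either case, $\pi$ occurs in none of the standard modules $I(\mm,\sigma)$ which make up $S(\nn_w)$.
\end{proof}

\section{\texorpdfstring{The count $|\Psi(\pi)|$}{The count}}\label{sec count}

\begin{proof}[Proof of Theorem \ref{thm count}]
By Theorem \ref{thm criterion}, $|\Psi(\pi)|$ is the product over $\rho$ of the number of multi-sets of $\rho$-rows which satisfy (b) and (c) and meet each column $c$ exactly $m(c)$ times. Indeed, any choice of such multi-sets gives a parameter of $G$, because its sign, dimension and determinant agree with those of $\phi$.

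Fix $\rho$ and such a multi-set, and let $J$ be the set of columns which are entered. If $[A,B]$ enters $c$, then $c>0$ and $B<c-\frac12<A$. So $J\subseteq\Sigma_\rho$ by (c). Label each $c\in J$ according to the unique row $[A,B]$ which enters it:
\[
\mathsf{H}\ \text{ if }B=-c,\qquad \mathsf{N}\ \text{ if }B=c-1\geq0,\qquad \mathsf{P}\ \text{ otherwise.}
\]
In the language of \cite{HKT26a}, these labels start a hat, start a new chain, and prolong a row. They obey the following rules.
\begin{itemize}
\item $\mathsf{H}$ requires $c\leq u_\rho$, by (c).
\item $\mathsf{N}$ requires $c\geq1$. If $c-1\in J$, it also requires $m(c-1)\geq2$, since $c-1$ is then entered by a different row.
\item $\mathsf{P}$ requires that $c-1\in J$ and that $m(c-1)$ is odd, since the row also enters $c-1$ and has $B<c-1<A$.
\end{itemize}

Conversely, take $J\subseteq\Sigma_\rho$ and a labeling which obeys these rules. For each $c$ labeled $\mathsf{H}$ or $\mathsf{N}$, let $A\geq c$ be maximal such that $c+1,\dots,A$ are all labeled $\mathsf{P}$. Form the row $[A,-c]$ or $[A,c-1]$, respectively. It enters exactly $c,\dots,A$, so these rows satisfy (b). They satisfy (c) by the rules and the inclusion $J\subseteq\Sigma_\rho$. A column $z$ is met by one of these rows if $z\in J$, and by one more if $z+1$ is labeled $\mathsf{N}$. By the rules, this number is at most $m(z)$. The only rows which enter no column are the rows $[z,z]$, so there is a unique way to complete the multi-set. The two constructions are inverse to each other.

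It remains to count the labels available at each $c\in J$. If $c=\frac12$, then $0$ is not a wall, so $\mathsf{H}$ is available, and it is the only available label. Let $c\geq1$. Then $\mathsf{H}$ is available exactly when $h_c=1$. Both $\mathsf{N}$ and $\mathsf{P}$ are available if $c-1\in J$ and $q_c=1$, and exactly one of them is available otherwise. In all cases there are $1+h_c+q_c\mathbf{1}_J(c-1)$ labels. This proves \eqref{eq closed}.

Let $N(c)$ be the part of the sum in \eqref{eq closed} over the sets $J$ with no element greater than $c$. The sets containing $c-1$ contribute $N(c-1)-N(c-2)$ to $N(c-1)$. So for $c\in\Sigma_\rho$,
\[
N(c)=N(c-1)+(1+h_c)N(c-1)+q_c\bigl(N(c-1)-N(c-2)\bigr),
\]
while $N(c)=N(c-1)$ for $c\notin\Sigma_\rho$. This is \eqref{eq recursion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor bounds}]
Dropping the terms with $q_c$ from \eqref{eq closed} leaves $\prod_\rho\prod_{c\in\Sigma_\rho}(2+h_c)=2^a3^b$. For a discrete series representation, $\phi$ is multiplicity-free, so every $q_c$ is $0$. This proves (1), and (2) follows from (1) and \eqref{eq closed}.

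For (3), list $\Sigma_\rho$ in increasing order and put $k=|\Sigma_\rho|$. Then \eqref{eq closed} gives
\[
N_\rho\leq\sum_{J\subseteq\{1,\dots,k\}}\ \prod_{j\in J}\bigl(2+\mathbf{1}_J(j-1)\bigr).
\]
The right side is the value of $N_\rho$ in the stated example, where $\Sigma_\rho=\{1,\dots,k\}$ and all $h_c=q_c=1$. By \eqref{eq recursion}, it equals $U_k$.
\end{proof}

\end{document}
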